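\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Am}{\mathcal{A}}\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Cm}{\mathcal{C}}\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}\newcommand{\Nm}{\mathcal{N}}
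\newcommand{\Om}{\mathcal{O}}\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Rm}{\mathcal{R}}\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Um}{\mathcal{U}}\newcommand{\Vm}{\mathcal{V}}
\newcommand{\gf}{\mathfrak{g}}\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pf}{\mathfrak{p}}\newcommand{\uf}{\mathfrak{u}}
\newcommand{\At}{\widetilde{A}}\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Ft}{\widetilde{F}}\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kt}{\widetilde{K}}\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Amt}{\widetilde{\Am}}\newcommand{\Mmt}{\widetilde{\Mm}}
\newcommand{\Rmt}{\widetilde{\Rm}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Containment Relations among Arbitrary Subgroups of a Reductive Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any closed subgroup of a connected reductive complex group $G$. We classify the closed subgroups containing $H$ by means of the Borel eigenfunctions, invariant valuations and colors of $G/H$. More generally, we classify the $G$-stable subfields of the function field of any $G$-variety. For spherical $H$ this is a theorem of Hofscheier, which extends one of Knop. As an application we recover the component group of $H$ from the same invariants. In positive characteristic these invariants do not suffice, already in complexity one.
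\end{abstract}

\maketitle

\section{Introduction}

Varieties are irreducible and, except in Proposition \ref{prop:charp}, defined over $\C$. We fix a connected reductive group $G$, a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus $T\subseteq B$. The set of simple roots is denoted by $S$.

Let $\Hm_H$ be the set of closed subgroups of $G$ containing a given closed subgroup $H$. For spherical $H$, Knop \cite[Section 4]{Kn91} described those $\Ht\in\Hm_H$ for which $\Ht/H$ is connected by \emph{colored subspaces}. Hofscheier \cite[Theorem 1.2]{Ho} extended this to a bijection between all of $\Hm_H$ and \emph{distinguished pairs}, using Losev's computation of normalizers \cite{Lo09}. Losev \cite[Section 5, Step 3]{Lo10} posed the problem of developing a theory of inclusions for non-spherical subgroups in terms of the invariants of Luna and Vust \cite{LV}.

We solve this problem by proving Hofscheier's bijection with no assumption on $H$. Homogeneity is not needed either. The elements of $\Hm_H$ correspond to the $G$-stable subfields of $\C(G/H)$, and we classify the $G$-stable subfields of $\C(X)$ for every $G$-variety $X$. All subfields are understood to contain $\C$.

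\subsection{Preliminaries}

Let $X$ be a normal $G$-variety with function field $K$. We write $\Mm$ for the multiplicative group of $B$-eigenvectors in $K$, $\chi_f$ for the weight of $f\in\Mm$, and $\Xi$ for the lattice of these weights. The group $\Mm$ also carries the addition of functions of equal weight. It generates the field $F:=K^U$.

Let $\Nm$ be the set of homomorphisms $v\colon\Mm\to\Q$ whose restriction to $K^B$ is a valuation over $\C$, possibly the trivial one. These are the restrictions of the $T$-invariant $\Q$-valued valuations of $F$. The set $\Vm$ of $G$-invariant $\Q$-valued valuations of $K$ embeds into $\Nm$ (see \cite{LV} or Lemma \ref{lem:val}).

A \emph{color} is a prime divisor that is stable under $B$ but not under $G$. Let $\Dm$ be the set of colors. The valuation $v_D$ of $D\in\Dm$ restricts to an element $\rho(D)\in\Nm$. We write $\varsigma(D)$ for the set of $\alpha\in S$ whose minimal parabolic subgroup $P_\alpha$ moves $D$, and put
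\[
\Dm(\alpha)=\{D:\alpha\in\varsigma(D)\},\qquad
S^p=\{\alpha:\Dm(\alpha)=\emptyset\},\qquad
S^\infty=\{\alpha:\Dm(\alpha)\text{ is infinite}\}.
\]
We call $\Sm=(\Mm,\Vm,\Dm)$, together with $\rho$ and $\varsigma$, the \emph{Luna--Vust datum} of $X$. It depends only on $K$.

The elements of $\Vm$ that are trivial on $K^B$ form a polyhedral cone in $\Hom(\Xi,\Q)$, and the negative of its dual cone lies in $\cone(S)$ (see \cite{Kn93} or Lemma \ref{lem:val}). On each extremal ray of this negative dual take the primitive element $\gamma$ of the root lattice. Replace it by $2\gamma$ if
\begin{itemize}
\item $\gamma\in S$, and both $\rho$ and $\varsigma$ are constant on $\Dm(\gamma)$, or
\item $\gamma\notin S$, and $2\gamma$ is compatible with $S^p$ in the sense of Section \ref{sec:table}.
\end{itemize}
The resulting set is the set $\Sigma$ of \emph{spherical roots}. For $X=G/H$ spherical it is the set called $\Sigma^N$ in \cite{Ho}. In general an eigenfunction is not determined by its weight, but the datum attaches a canonical object to each spherical root.

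\begin{prop}\label{prop:roots}
We have $S^\infty\subseteq\Sigma$. Moreover:
\begin{enumerate}
\item For $\sigma\in\Sigma\setminus S^\infty$ there is, up to a scalar, exactly one $c_\sigma\in\Mm$ of weight $-\sigma$ such that $v(c_\sigma)\ge0$ for all $v\in\Vm$.
\item For $\alpha\in S^\infty$ there is, up to a scalar, exactly one nonzero derivation $\partial_\alpha\colon K^B\to F$ with values of weight $-\alpha$ that has the following two properties. It kills each $h$ with $v_D(h)=0$ for all $D\in\Dm(\alpha)$, and $v(\partial_\alpha h)\ge v(h)$ for all $v\in\Vm$ and $h\in K^B$.
\end{enumerate}
\end{prop}

\subsection{Main Results}

A subgroup $\Mmt\subseteq\Mm$ is \emph{additive} if it contains $\C^\times$ and every nonzero sum of two of its elements of equal weight. It is then the group of all eigenfunctions in the field $\Ft:=\C(\Mmt)$. We write $\Mmt^\perp$ for the set of $v\in\Nm$ vanishing on $\Mmt$.

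\begin{defn}
A subgroup $\Mm_0\subseteq\Mm$ and a subset $\Dm^1\subseteq\Dm$ form a \emph{colored subspace} if
\begin{equation}\label{eq:colsub}
\Mm_0=\{f\in\Mm: v(f)\ge0\text{ for all }v\in(\Vm\cap\Mm_0^\perp)\cup\rho(\Dm^1)\}.
\end{equation}
Its \emph{quotient datum} is $\Sm_0=(\Mm_0,\Vm|_{\Mm_0},\Dm\setminus\Dm^1)$, with $\rho$ and $\varsigma$ obtained by restriction.
\end{defn}

By Proposition \ref{prop:conn}, $\Sm_0$ is again the datum of a $G$-variety, so Proposition \ref{prop:roots} applies to it.

\begin{defn}\label{def:dist}
An additive subgroup $\Mmt\subseteq\Mm$ is \emph{distinguished} for $\Sm$ if $F/\Ft$ is finite and the following hold.
\begin{enumerate}
\item[(R)] We have $c_\sigma\in\Mmt$ for $\sigma\in\Sigma\setminus S^\infty$, and $\partial_\alpha(\Ft\cap K^B)\subseteq\Ft$ for $\alpha\in S^\infty$.
\item[(C)] If $D\in\Dm$ and $v\in\Nm$ agrees with $\rho(D)$ on $\Mmt$, then $v=\rho(D')$ for a color $D'$ with $\varsigma(D')=\varsigma(D)$.
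\end{enumerate}
Now let $\Mmt$ be any additive subgroup, and let $\Mm_0$ consist of the elements of $\Mm$ that are algebraic over $\Ft$. A pair $(\Mmt,\Dm^1)$ is \emph{distinguished} if $(\Mm_0,\Dm^1)$ is a colored subspace and $\Mmt$ is distinguished for its quotient datum $\Sm_0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a normal $G$-variety. To a $G$-stable subfield $\Kt\subseteq\C(X)$ assign the group $\Mmt=\Mm\cap\Kt$ and the set $\Dm^1$ of colors whose valuation is trivial on $\Kt$. This is a bijection between $G$-stable subfields and distinguished pairs.

In particular, for every closed subgroup $H\subseteq G$, the set $\Hm_H$ is in bijection with the distinguished pairs of $G/H$. The pair of $\Ht$ consists of the $B$-eigenfunctions on $G/\Ht$ and the colors of $G/H$ that dominate $G/\Ht$.
\end{thm}

\begin{rem}
Let $H$ be spherical. Then $\Mm/\C^\times=\Xi$, and \eqref{eq:colsub} says that $\Mm_0/\C^\times$ is saturated and $(\Mm_0^\perp,\Dm^1)$ is a colored subspace in Knop's sense. Condition (C) is automatic and $S^\infty$ is empty. Condition (R) says that $\Mmt/\C^\times$ contains the spherical roots of $\Sm_0$ in our normalization, which restates \cite[Definition 1.1]{Ho}. So we recover \cite[Theorem 1.2]{Ho}. For general $H$ the datum cannot be finite: for $H=\{1\}$ the theorem parametrizes all closed subgroups of $G$.
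\end{rem}

The pairs also determine the data of the quotients and the inclusions between them. Given a distinguished pair, call $D,D'\in\Dm\setminus\Dm^1$ \emph{equivalent} if $\varsigma(D)=\varsigma(D')$ and $\rho(D)=\rho(D')$ on $\Mmt$. The \emph{fibers} of the pair are the equivalence classes, with one exception. If a class consists of the only two colors of $\Sm_0$ moved by some $\alpha$, and the function $c_{2\alpha}$ of $\Sm_0$ is a square in $\Mmt$, then the class is split into two fibers.

\begin{thm}\label{thm:order}
The Luna--Vust datum of $\Kt$ consists of $\Mmt$, $\Vm|_{\Mmt}$ and the set of fibers, with $\rho$ and $\varsigma$ obtained by restriction. If $\Kt_1,\Kt_2$ have pairs $(\Mmt_1,\Dm^1_1)$, $(\Mmt_2,\Dm^1_2)$, then $\Kt_1\subseteq\Kt_2$ if and only if $\Mmt_1\subseteq\Mmt_2$ and $\Dm\setminus\Dm^1_1$ is a union of fibers of the second pair.
\end{thm}

Next we generalize the description of the identity component in \cite[Corollaries 1.5 and 1.7]{Ho}. Let $F'\supseteq F$ be a finite equivariant extension of function fields of $T$-varieties. Call it \emph{$\Dm$-integral} if every extension to $F'$ of every $v_D|_F$, $D\in\Dm$, takes integer values.

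\begin{thm}\label{thm:comp}
Let $X=G/H$ for any closed subgroup $H$. Then $F^\circ=\C(G/H^\circ)^U$ is a $\Dm$-integral Galois extension of $F$ with group $H/H^\circ$, and every $\Dm$-integral extension embeds equivariantly into it. Thus $H$ is connected if and only if $F$ has no proper $\Dm$-integral extension.
\end{thm}

The hypothesis on the characteristic cannot be removed from Theorem \ref{thm:main}.

\begin{prop}\label{prop:charp}
Over any algebraically closed field of characteristic $p>0$ there are finite subgroups $H_1,H_2\subseteq\SL_2$ and an isomorphism between the Luna--Vust data of $\SL_2/H_1$ and $\SL_2/H_2$ that takes the pair of some member of $\Hm_{H_1}$ to a pair belonging to no member of $\Hm_{H_2}$.
\end{prop}

This says nothing about spherical subgroups in positive characteristic, which we do not treat. We also do not discuss which members of $\Hm_H$ are conjugate (cf.\ \cite[Theorem 1.4]{Ho}).

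\subsection{Organization of the Paper}

Section \ref{sec:gen} encodes the action of $G$ by structure functions and proves Proposition \ref{prop:roots}. Its tools are the local structure theorem \cite{BLV,Kn94} and the normal spaces $(V/\gf x_0)^{G_{x_0}}$. These spaces come from the deformation theory of Alexeev and Brion \cite{AB} and were computed in \cite{BCF,BVS,ACF}. The computation in \cite{BVS} is the only classification result that we use. In Section \ref{sec:overview} we reduce to finite extensions by a Stein factorization, as in \cite{Ho}. Section \ref{sec:pullback} shows that (R) and (C) are necessary. Section \ref{sec:finite} shows that they are sufficient, which is the main step. Section \ref{sec:comp} contains the proof of Theorem \ref{thm:comp} and examples.

\section{Generalities}\label{sec:gen}

We choose a Chevalley basis of root vectors $e_\beta$, with $[e_\beta,e_{-\beta}]=\check\beta$. Enveloping algebras are denoted by $\Um(\cdot)$, and $\hgt$ is the height on the root lattice.

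\subsection{Compatible Roots}\label{sec:table}

An element $\gamma$ of the root lattice is \emph{compatible} with $S^p$ if it occurs in Table \ref{tab} (Bourbaki numbering), is orthogonal to $S^p$, and $\supp\gamma\setminus S^p$ is as in the third column. These are the compatible spherically closed spherical roots of \cite[Section 2]{BVS}. The table shows that a compatible root whose support has at least two elements is determined by this support and $S^p$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Support & $\gamma$ & $\supp\gamma\setminus S^p$\\
\midrule
$\mathsf A_1$ & $\alpha_1$ or $2\alpha_1$ & $\alpha_1$\\
$\mathsf A_1\times\mathsf A_1$ & $\alpha_1+\alpha_1'$ & $\alpha_1,\alpha_1'$\\
$\mathsf A_r$, $\mathsf B_r$ ($r\ge2$) & $\alpha_1+\dots+\alpha_r$ & $\alpha_1,\alpha_r$\\
$\mathsf A_3$ & $\alpha_1+2\alpha_2+\alpha_3$ & $\alpha_2$\\
$\mathsf B_r$ ($r\ge2$) & $2(\alpha_1+\dots+\alpha_r)$ & $\alpha_1$\\
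$\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_3$\\
$\mathsf C_r$ ($r\ge3$) & $\alpha_1+2(\alpha_2+\dots+\alpha_{r-1})+\alpha_r$ & $\alpha_2$ and possibly $\alpha_1$\\
$\mathsf D_r$ ($r\ge4$) & $2(\alpha_1+\dots+\alpha_{r-2})+\alpha_{r-1}+\alpha_r$ & $\alpha_1$\\
$\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_4$\\
$\mathsf G_2$ & $\alpha_1+\alpha_2$ & $\alpha_1,\alpha_2$\\
$\mathsf G_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_1$\\
\bottomrule
\end{tabular}
\caption{Compatible roots.}\label{tab}
\end{table}

\begin{lemma}\label{lem:table}
Suppose a compatible root $\gamma$ is a linear combination with positive coefficients of compatible roots $\sigma_i\ne\gamma$. Then $\hgt\gamma\le2$ and each $\sigma_i$ is a multiple of a simple root.
\end{lemma}

\begin{proof}
We have $\supp\sigma_i\subseteq\supp\gamma$, which settles the case $\hgt\gamma\le2$. Suppose $\hgt\gamma\ge3$, and let $\alpha$ be the root listed first in the third column. Every connected component of $\supp\gamma\cap S^p$ is adjacent to $\alpha$. Some $\sigma_i$ involves $\alpha$. As $\sigma_i$ is orthogonal to $S^p$, its support contains $\supp\gamma\cap S^p$. It is not all of $\supp\gamma$, because $\sigma_i\neq\gamma$. So $\gamma$ has type $\mathsf A_r$, $\mathsf B_r$ or $\mathsf C_r$ with $r\ge3$, and two roots of its support lie outside $S^p$. Then $\supp\sigma_i$ has type $\mathsf A_{r-1}$ or $\mathsf C_{r-1}$, and only its first root lies outside $S^p$ (for $\mathsf C_2$, the short one). The table has no such entry.
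\end{proof}

\begin{prop}[{\cite[Theorem 3.15 and Proposition 3.16]{BVS}}]\label{prop:bvs}
Let $\mu_1,\dots,\mu_k$ be linearly independent dominant weights, and let $S^p$ be the set of simple roots orthogonal to all of them. Let $V=\bigoplus V(\mu_i)$ and let $x_0$ be the sum of highest weight vectors of the summands. Denote by $Z_\gamma$ the space of $G_{x_0}$-invariant classes in $V/\gf x_0$ that are represented in $\bigoplus V(\mu_i)_{\mu_i-\gamma}$. If $Z_\gamma\ne0$, then $\gamma$ is compatible with $S^p$. If $\gamma\notin S$, then $\dim Z_\gamma\le1$.
\end{prop}

\subsection{Local Structure}

We may assume that $X$ is smooth and that $G$ is the product of a simply connected semisimple group and a torus $C$. For each color $D$ we linearize $\Om(D)$ so that its canonical section $s_D$ is $C$-invariant \cite{KKLV}. This section is a $B$-eigenvector. The value $n_{D,\alpha}\geq 0$ of $\check\alpha$ on its weight is positive exactly when $D\in\Dm(\alpha)$. For a finite set $\Cm$ of colors put $s_\Cm=\prod_{D\in\Cm}s_D$.

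For $f\in\Mm$, the section $f\prod_Ds_D^{-v_D(f)}$ is nowhere zero on a $G$-stable open set, so it is a $G$-eigenvector. Hence
\begin{equation}\label{eq:div}
\langle\check\alpha,\chi_f\rangle=\sum_Dn_{D,\alpha}v_D(f),\qquad
\frac{e_{-\alpha}f}{f}=\sum_{D\in\Dm(\alpha)}v_D(f)\frac{e_{-\alpha}s_D}{s_D}.
\end{equation}

Let $K_B\subseteq K$ be the algebra of functions with $B$-stable polar divisor. It is the sum of the finite-dimensional rational $B$-submodules of $K$. Its fraction field is $K$, since $X$ has a $B$-stable affine open subset. Let $A=\bigoplus_\chi A_\chi$ be the span of $\Mm$, and put
\[
\Rm=K_B[s_D^{\pm1}:D\in\Dm],\qquad \Am=\Rm^U=A[s_D^{\pm1}:D\in\Dm].
\]
These algebras are graded by the degrees in the $s_D$. Homogeneous elements are rational sections of line bundles, and those without poles along colors are $G$-finite. Let $P=LP_u\supseteq B$ be the parabolic subgroup belonging to $S^p$. It stabilizes all colors, so $\Rm$ is a rational $P$-module. It is also a $\gf$-module.

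Choose a finite set $\Em\subseteq\Dm$ that contains each finite $\Dm(\alpha)$ and meets each infinite one. Let $\lambda$ be the weight of $s=s_\Em$. For the roots $\beta$ of $P_u$ we have $\langle\check\beta,\lambda\rangle>0$, and we put
\[
t_\beta=\frac{e_{-\beta}s}{\langle\check\beta,\lambda\rangle\, s}\in K_B .
\]
The next lemma is the local structure theorem of \cite{BLV}, with the proof from \cite{Kn94}.

\begin{lemma}\label{lem:lst}
The algebra $\Qm=\C[t_\beta]$ is $P$-stable and isomorphic to $\C[P_u]$ as a $P_u$-algebra, and $\Rm=\Qm\otimes\Am$. In particular, $F=\C(\Mm)$, and $K=F(t_\beta)$ is purely transcendental over $F$.
\end{lemma}

\begin{proof}
The map $\eta\mapsto\eta s/s$ on $\gf$ defines a $P$-morphism from $\operatorname{Spec}\Rm$ to the affine space $\{\ell\in\gf^*:\ell|_\pf=\lambda\}$. The $t_\beta$ are coordinates on this space, and $P_u$ acts on it simply transitively. So $\Rm=\Qm\otimes\Rm^{P_u}$. By \eqref{eq:div}, all highest weights of the $L$-module $\Rm^{P_u}$ are characters of $L$. Hence $\Rm^{P_u}=\Am$.
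\end{proof}

Let $\pi\colon\Rm\to\Am$ be the $\Am$-algebra homomorphism with $\pi(t_\beta)=0$. It is $L$-equivariant. We will use two elementary facts.
\begin{enumerate}
\item[(T1)] The coefficients of $\varphi\in\Rm$, as a polynomial in the $t_\beta$, span the space $\pi(\Um(\pf_u)\varphi)$.
\item[(T2)] For $u\in\Um(\pf_u)$ and $\alpha\in S$ we have $ue_{-\alpha}-e_{-\alpha}u\in\Um(\bfr)$.
\end{enumerate}
For $\alpha\in S$ let $\xi_\alpha$ be the derivation $\pi\circ e_{-\alpha}$ of $\Am$, and put $a_{\alpha\beta}=\pi(e_{-\alpha}t_\beta)\in A_{-\alpha-\beta}$. Both vanish for $\alpha\in S^p$. We set $a_{\alpha\beta}=0$ if $\beta$ is not a root of $P_u$. Note that $\xi_\alpha s=0$. Since $\pi(e_\beta t_{\beta'})=\delta_{\beta\beta'}$, comparing on generators gives
\begin{equation}\label{eq:rec}
\pi(e_{-\alpha}\varphi)=\xi_\alpha\pi(\varphi)+\sum_\beta a_{\alpha\beta}\,\pi(e_\beta\varphi)\qquad(\varphi\in\Rm).
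\end{equation}
We call the $a_{\alpha\beta}$ and the $\xi_\alpha s_D/s_D\in A_{-\alpha}$ the \emph{structure functions}. Let $\Gamma$ be the finite set of all $\gamma$ such that $A_{-\gamma}$ contains a nonzero structure function.

\subsection{Colors Moved by a Simple Root}

Fix $\alpha\in S\setminus S^p$. We restrict the colors to the generic orbit of the root subgroup of $-\alpha$; for spherical varieties compare \cite[Section 2]{Kn14}. For $D\in\Dm(\alpha)$ write
\[
\frac{\exp(ze_{-\alpha})s_D}{s_D}=\prod_{r\in\mathsf R_D}(1+rz)\in K[z],\qquad \mathsf R_D\subseteq\overline K .
\]
This polynomial has degree $n_{D,\alpha}$. It defines the generic fiber over $X$ of the preimage of $D$ under the action map $\mathbb A^1\times X\to X$, and this preimage is isomorphic to $\mathbb A^1\times D$. So the polynomial is irreducible, and the sets $\mathsf R_D$ are disjoint. Let $m_\alpha=\sum_Dn_{D,\alpha}$ be the size of their union, and put $m_\alpha=0$ for $\alpha\in S^p$.

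The action of $\gf$ extends to $\overline K$. On $\exp(ze_{-\alpha})s_D$, the element $e_{-\alpha}$ acts as $d/dz$ and $e_\alpha$ acts as $n_{D,\alpha}z-z^2d/dz$. Comparing logarithmic derivatives, we find that each $r$ has weight $-\alpha$ and
\begin{equation}\label{eq:r}
e_{-\alpha}r=-r^2,\qquad e_\alpha r=1,\qquad e_\delta r=0\quad(\delta\in S\setminus\{\alpha\}).
\end{equation}

\begin{lemma}\label{lem:rank1}
\begin{enumerate}
\item If $\alpha\notin S^\infty$, then $m_\alpha\le2$, and $v_D$ is trivial on $K^B$ for $D\in\Dm(\alpha)$.
\item If $\alpha\in S^\infty$, then $\partial_\alpha:=e_{-\alpha}|_{K^B}$ is nonzero and has values in $A_{-\alpha}$. Let $k_D$, $D\in\Dm(\alpha)$, be integers, almost all zero, with $\sum k_Dn_{D,\alpha}=0$. Then there are $h\in K^B$ and $N>0$ with $v_D(h)=Nk_D$ for all $D\in\Dm(\alpha)$. In particular, $\rho$ is injective on $\Dm(\alpha)$.
\end{enumerate}
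\end{lemma}

\begin{proof}
For $h\in K^B$ we have $e_{-\alpha}h\in A_{-\alpha}$. If this is nonzero, then by \eqref{eq:div} each $h-a$ with $a\in\C$ vanishes along a color in $\Dm(\alpha)$, so $\alpha\in S^\infty$. If it is zero, the divisor of $h$ is $P_\alpha$-stable. Now suppose there are three distinct elements $r,r',r''$. Then
\begin{equation}\label{eq:ratio}
h=\frac{r-r''}{r'-r''}\quad\text{is killed by $\bfr$, and}\quad \frac{e_{-\alpha}h}{h}=r'-r\ne0 .
\end{equation}
Being killed by $\bfr$, this $h$ is algebraic over $K^B$. So $e_{-\alpha}$ does not kill $K^B$. This proves (1) and the first claim of (2).

Given the $k_D$, choose $D''\in\Dm(\alpha)$ with $k_{D''}=0$. Put $N=n_{D'',\alpha}$ and
\[
h=\prod_{D\neq D''}\ \prod_{r\in\mathsf R_D}\ \prod_{r''\in\mathsf R_{D''}}(r-r'')^{-k_D}\in K^B .
\]
By \eqref{eq:r}, $e_{-\alpha}h/h=N\sum_Dk_D\,e_{-\alpha}s_D/s_D$. So $h\prod s_D^{-Nk_D}$ is a $P_\alpha$-eigenvector, and no color of $\Dm(\alpha)$ occurs in its divisor.
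\end{proof}

For a finite nonempty set $\Cm\subseteq\Dm(\alpha)$ let $\tau_\alpha(\Cm)$ be the mean of the elements of $\bigcup_{D\in\Cm}\mathsf R_D$. It is a multiple of $e_{-\alpha}s_\Cm/s_\Cm$, so it has poles only along $\Cm$. We have $t_\alpha=\tau_\alpha(\Em\cap\Dm(\alpha))$. By \eqref{eq:r}, the functions $\tau_\alpha(\Cm)-t_\alpha$ and $e_{-\alpha}t_\alpha+t_\alpha^2$ are $U$-invariant, hence fixed by $\pi$. Therefore
\begin{equation}\label{eq:simple}
\frac{\xi_\alpha s_D}{s_D}=n_{D,\alpha}\bigl(\tau_\alpha(\{D\})-t_\alpha\bigr),\qquad
a_{\alpha\alpha}=-\frac1{2\langle\check\alpha,\lambda\rangle^2}\sum_{r,r'}(r-r')^2 .
\end{equation}
Here $D\in\Dm(\alpha)$, and $r,r'$ run through the union of the $\mathsf R_{D'}$ for $D'\in\Em\cap\Dm(\alpha)$. For $D\notin\Dm(\alpha)$ we have $\xi_\alpha s_D=0$.

These are the only structure functions whose weight is a multiple of $\alpha$. They vanish if $m_\alpha=1$. If $m_\alpha=2$, then $a_{\alpha\alpha}=-\frac14(r-r')^2\neq0$ and $\xi_\alpha s_D/s_D\in\Q\,(r-r')$. If $\alpha\in S^\infty$, then $\xi_\alpha\neq0$, and by Lemma \ref{lem:rank1} and \eqref{eq:div} each $\xi_\alpha s_D/s_D$ is a linear combination of functions $\partial_\alpha h/h$. In particular,
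\begin{equation}\label{eq:cone}
\alpha\in\cone(\Gamma)\iff m_\alpha\ge2 .
\end{equation}

\subsection{Invariant Valuations and Spherical Roots}

\begin{lemma}\label{lem:val}
A valuation $v\in\Vm$ satisfies $v(gs_D/s_D)=0$ for $g\in G$, and $v(\eta f)\ge v(f)$ for $\eta\in\gf$, $f\in K$. It is determined by its restriction to $\Mm$. An element of $\Nm$ lies in $\Vm$ if and only if it is nonnegative on all nonzero structure functions. In particular, $\cone(\Sigma)=\cone(\Gamma)$.
\end{lemma}

\begin{proof}
Any $v\in\Nm$ defines a valuation $\bar v$ on $\Rm$: write $\varphi$ as a sum of monomials in the $s_D^{\pm1}$ and $t_\beta$ with coefficients in $\Mm$, and take the least value of a coefficient. By (T1), $\bar v(\varphi)=\min_u\bar v(\pi(u\varphi))$, where $u\in\Um(\pf_u)$.

Let $v\in\Vm$. The map $g\mapsto v(gs_D/s_D)$ is a homomorphism $G\to\Q$. It is bounded below since $s_D$ is $G$-finite, so it is zero. Thus $v$ extends invariantly to rational sections, with $v(s_D)=0$. The inequality $v(\eta\varphi)\ge v(\varphi)$ holds for $G$-finite sections, and hence for their quotients. In particular $v\ge0$ on $\Qm$. Write $p\varphi=\sum q_i(p)\varphi_i$ for $p\in P_u$, with $q_i\in\C[P_u]=\Qm$ and $\varphi_i$ in the span of $P_u\varphi$. Then $\pi(\varphi)=\sum q_i\varphi_i$, so $v(\pi\varphi)\ge v(\varphi)$. Hence $v$ is nonnegative on the structure functions. By $T$-invariance $v=\bar v$ on $A$, and then $v=\bar v$ on $K_B$ by (T1).

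Conversely, let $v\in\Nm$ be nonnegative on the structure functions. By \eqref{eq:div}, $\xi_\alpha$ does not decrease $\bar v$ on $\Am$. Since $\Qm$ is $P$-stable, $\pf$ does not decrease $\bar v$ on $\Rm$. So \eqref{eq:rec} gives $\bar v(\pi(e_{-\alpha}\varphi))\ge\bar v(\varphi)$, and then (T1) and (T2) give $\bar v(e_{-\alpha}\varphi)\ge\bar v(\varphi)$. The filtration of the $G$-finite sections by $\bar v$ is therefore $\gf$-stable, hence $G$-stable. So $\bar v$ is $G$-invariant.
\end{proof}

The next lemma controls each $a_{\alpha\beta}$ modulo structure functions of smaller height.

\begin{lemma}\label{lem:key}
Let $\gamma\in\Gamma$ with $\hgt\gamma\ge2$, and let $b\in\Mm$ have as weight a nonzero multiple of $\gamma$. Let $\Bm\subseteq A$ be a $T$-stable subalgebra that is stable under all $\xi_\alpha$, and that contains all $\xi_\alpha b/b$ and all $a_{\alpha\beta}$ with $\hgt(\alpha+\beta)<\hgt\gamma$. Then the $a_{\alpha,\gamma-\alpha}$, $\alpha\in S$, span a subspace of dimension at most one in $A_{-\gamma}/\Bm_{-\gamma}$. This subspace is zero unless $\gamma$ is compatible with $S^p$.
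\end{lemma}

\begin{proof}
Let $f\in\{s,b\}$, of weight $\mu$. It is a highest weight vector for $\gf$. By \eqref{eq:rec} and induction, $\pi(uf)/f\in\Bm$ whenever $u\in\Um(\uf^-)$ has weight $-\gamma'$ with $\hgt\gamma'<\hgt\gamma$. For $u$ of weight $\alpha-\gamma$, one more application of \eqref{eq:rec} gives
\[
\pi(e_{-\alpha}uf)/f\equiv a_{\alpha,\gamma-\alpha}\,\epsilon_\mu(u)\pmod{\Bm}.
\]
Here $\epsilon_\mu(u)\in\C$ is defined by $e_{\gamma-\alpha}uf=\epsilon_\mu(u)f$, and is zero if $\gamma-\alpha$ is not a root. It is linear in $\mu$: for $u=e_{-\alpha_1}\cdots e_{-\alpha_k}$ it is the value of $\mu$ on $[\dots[e_{\gamma-\alpha},e_{-\alpha_1}],\dots,e_{-\alpha_k}]$.

Let $\ell$ be a linear form on $A_{-\gamma}/\Bm_{-\gamma}$, and put $d_\alpha=\ell(a_{\alpha,\gamma-\alpha})$. The linear form $w_\mu(u)=\ell(\pi(uf)/f)$ on $\Um(\uf^-)_{-\gamma}$ satisfies
\[
w_\mu(e_{-\alpha}u)=d_\alpha\epsilon_\mu(u)\quad(\alpha\in S),\qquad w_\mu(ue_{-\delta})=0\quad(\delta\in S^p).
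\]
Taking linear combinations of the two forms, we obtain forms with these properties for $\mu_1=N\lambda$ and $\mu_2=N\lambda-\gamma$, the first being $Nw_\lambda$. For large $N$ they factor through $V(\mu_i)_{\mu_i-\gamma}$, because $\gamma\in\Xi$ is orthogonal to $S^p$. By means of the contravariant forms they define a vector $w\in V=V(\mu_1)\oplus V(\mu_2)$ with
\[
e_\alpha w=d_\alpha e_{\alpha-\gamma}x_0\qquad(\alpha\in S),
\]
where $x_0$ is the sum of the highest weight vectors.

Let an additional factor $\C^\times$ act on $V$ by scalars, so that the two highest weights become linearly independent. The stabilizer of $x_0$ is generated by $U$, by $[L,L]$, and by a subgroup of the maximal torus on which $\gamma=\mu_1-\mu_2$ is trivial. The group $U$ fixes $w$ modulo $\gf x_0$. The other two groups fix $w$, since $d_\delta=0$ for $\delta\in S^p$. So the class of $w$ lies in $Z_\gamma$, and it depends linearly on $\ell$.

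Suppose this class is zero. Then $w=0$, or $\gamma$ is a root of $P_u$ and $w\in\C e_{-\gamma}x_0$. In the second case $w_\lambda(e_{-\gamma})=0$, because $\pi(t_\gamma)=0$, and again $w=0$. So all $d_\alpha$ vanish. The dimension in question is thus at most $\dim Z_\gamma$, and Proposition \ref{prop:bvs} applies.
\end{proof}

\begin{lemma}\label{lem:ray}
Every $\sigma\in\Sigma$ is compatible with $S^p$, and $S^\infty\subseteq\Sigma$. For $\sigma\in\Sigma\setminus S^\infty$ there is $c_\sigma\in A_{-\sigma}\setminus\{0\}$ as follows.
\begin{enumerate}
\item If $\sigma$ is a multiple of $\alpha\in S$, then $m_\alpha=2$, and $c_\alpha=r-r'$ or $c_{2\alpha}=(r-r')^2$, respectively.
\item Otherwise the $a_{\alpha,\sigma-\alpha}$ span $\C c_\sigma$, and all structure functions with weight in $-\Q_{>0}\sigma$ lie in $\C[c_\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rays through simple roots this follows from \eqref{eq:cone} and Lemma \ref{lem:rank1}. Note that if $\sigma=\alpha\notin S^\infty$, then $\Dm(\alpha)$ has two elements, so $r,r'\in K$.

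Consider an extremal ray of $\cone(\Gamma)$ containing no simple root, and $\gamma\in\Gamma$ on it. Choose any $b$ in Lemma \ref{lem:key} and take $\Bm$ as small as possible. Then $\Bm$ is spanned by products of iterated derivatives of its generators. In a nonzero such product, each generator and each derivation contributes a weight in $-\Gamma$. As the ray is extremal, $\Bm_{-\gamma}$ is spanned by products of functions $a_{\alpha\beta}$ with $\alpha+\beta$ on the ray and $\hgt(\alpha+\beta)<\hgt\gamma$.

For the smallest such $\gamma$ we get $\Bm_{-\gamma}=0$. So this $\gamma$ is compatible, and the $a_{\alpha,\gamma-\alpha}$ span a line. The ray contains only one compatible root, so $\gamma$ is its spherical root $\sigma$. The larger $\gamma$ are not compatible, and by induction their structure functions lie in $\C[c_\sigma]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roots}]
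By Lemma \ref{lem:val}, the $c_\sigma$ of Lemma \ref{lem:ray} and the $\partial_\alpha$ of Lemma \ref{lem:rank1} have the required properties. Any other candidate is a multiple by some $g\in K^B$. For $\partial_\alpha$ this holds because $K^B$ has transcendence degree one over $K^{P_\alpha}$. We show that $v_0(g)\ge0$ for every divisorial valuation $v_0$ of $K^B$. Then $g$ is constant.

For any derivation $\partial$ of $K^B$, the values $v_0(\partial h/h)$ are bounded below. Since $\Xi$ is free, we can therefore extend $v_0$ to $v\in\Nm$ such that
\[
v(c_\sigma)=0\quad\text{in case (1)},\qquad \min_hv(\partial_\alpha h/h)=0\quad\text{in case (2), where }\sigma=\alpha .
\]
We claim that $v$ is nonnegative on the structure functions with weight in $-\Q_{>0}\sigma$. By Lemma \ref{lem:ray} and the remarks after \eqref{eq:simple}, only $a_{\alpha\alpha}$ in case (2) needs an argument. Choose $b\in A_{-\alpha}$ with $v(b)=0$. The derivation $b^{-1}\partial_\alpha$ of $K^B$ does not decrease $v_0$. This property passes to finite extensions of $K^B$, because in characteristic zero logarithmic vector fields lift to logarithmic vector fields along finite covers. By \eqref{eq:ratio}, each $(r-r')/b$ then has nonnegative value, and so does $a_{\alpha\alpha}/b^2$.

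Choose $\nu\in\Hom(\Xi,\Q)$ that vanishes on $\sigma$ and is negative on the elements of $\Gamma$ off its ray. The values of $v$ on all structure functions are bounded below, again by the remarks after \eqref{eq:simple}. So $v+N\nu\in\Vm$ for large $N$, by Lemma \ref{lem:val}. Testing the other candidate with this valuation gives $v_0(g)\ge0$.
\end{proof}

\section{Overview of the Proof of the Main Theorem}\label{sec:overview}

A $G$-stable subfield $\Kt\subseteq K$ is the function field of a $G$-variety $\Xt$. After removing $G$-stable closed subsets, we may assume that the inclusion comes from a smooth surjective morphism $\psi\colon X\to\Xt$ of smooth varieties. The pullback of a color $\Dt$ is then a reduced sum of colors $D$, each with $v_D|_{\Kt}=v_{\Dt}$ and $\varsigma(D)=\varsigma(\Dt)$, and $\psi^*s_{\Dt}$ is the product of their sections. Every color that does not dominate $\Xt$ arises in this way.

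The invariant valuations of $\Kt$ are the restrictions of those of $K$. To extend one, extend it arbitrarily and pass to the generic translate \cite[Lemma 1.4]{Kn91}.

We treat separately the subfields that are algebraically closed in $K$ and those over which $K$ is finite. The first case adapts Knop's argument \cite[Section 4]{Kn91}.

\begin{prop}\label{prop:conn}
The assignment in Theorem \ref{thm:main} is a bijection between the $G$-stable subfields $K_0$ that are algebraically closed in $K$ and the colored subspaces. The datum of $K_0$ is the quotient datum.
\end{prop}

\begin{proof}
Given a subgroup $\Mm_0$ and a subset $\Dm^1$, let $\mathcal W$ consist of $\Vm\cap\Mm_0^\perp$ and the $v_D$ with $D\in\Dm^1$. Put
\[
\Om=\{f\in K_B: v(f)\ge0\text{ for all }v\in\mathcal W\}.
\]
This is a $B$-stable algebra, and \eqref{eq:colsub} says that its set of eigenvectors is $\Mm_0$.

Assume \eqref{eq:colsub}, and let $K_0$ be the fraction field of $\Om$. For $f\in\Om$ there is a product $s'$ of sections $s_D$ with $D\notin\Dm^1$ such that $fs'$ has no pole along a color. By Lemma \ref{lem:val}, $g(fs')/s'$ and $gs'/s'$ lie in $\Om$ for all $g\in G$. So $gf\in K_0$, and $K_0$ is $G$-stable. The denominators of an eigenfunction in $K_0$ form a $B$-submodule of $\Om$, which contains an eigenvector. Hence $\Mm\cap K_0=\Mm_0$.

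For $v\in\mathcal W$, the $B$-module $\{f\in\Om:v(f)>0\}$ contains no eigenvector, as $\Mm_0$ is a group. So it is zero, and $v$ is trivial on $K_0$. If $D\notin\Dm^1$, then $gs_D/s_D\in\Om$ has a pole along $D$ for suitable $g$. Thus $K_0$ has the given pair. The algebraic closure $K_1$ of $K_0$ in $K$ is $G$-stable, and all $v\in\mathcal W$ are trivial on it. So $K_1\cap K_B\subseteq\Om$, and $K_1=K_0$.

Conversely, let $K_0$ be algebraically closed in $K$, with pair $(\Mm_0,\Dm^1)$. By Lemma \ref{lem:val} for $K_0$, all $v\in\mathcal W$ are trivial on $K_0$, so $K_0\cap K_B\subseteq\Om$. By \cite{Su} we can realize $K_0\subseteq K$ by an equivariant morphism of complete normal $G$-varieties. The poles of $f\in\Om$ are $B$-stable, and none of them dominates the base. So $f$ is regular on the generic fiber, which is normal and proper over $K_0$. Hence $f$ is algebraic over $K_0$, that is, $f\in K_0$. Thus $\Om=K_0\cap K_B$. This proves \eqref{eq:colsub} and shows that the pair determines $K_0$.

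Finally, we may assume here that $\psi$ has irreducible fibers. Then each color pulls back to a single color, which gives the last claim.
\end{proof}

The second case will be proved in Sections \ref{sec:pullback} and \ref{sec:finite}.

\begin{thm}\label{thm:finite}
The map $\Kt\mapsto\Mm\cap\Kt$ is a bijection between the $G$-stable subfields with $K/\Kt$ finite and the distinguished subgroups of $\Mm$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_0$ be the algebraic closure of $\Kt$ in $K$. It is $G$-stable and finite over $\Kt$. A valuation is trivial on $\Kt$ if and only if it is trivial on $K_0$. The minimal polynomial over $\Kt$ of an element of $K_0^U$ has coefficients in $\Kt^U=\Ft$. So $\Mm\cap K_0$ is the group $\Mm_0$ of Definition \ref{def:dist}. Now apply Proposition \ref{prop:conn} to $K_0\subseteq K$ and Theorem \ref{thm:finite} to $\Kt\subseteq K_0$. For $X=G/H$, the variety $\Xt$ above is homogeneous. So the $G$-stable subfields are the fields $\C(G/\Ht)$ with $\Ht\in\Hm_H$.
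\end{proof}

\section{Equivariant Pullback of a Color}\label{sec:pullback}

In this section and the next, $\Mmt$ is an additive subgroup with $F/\Ft$ finite, and $\At$ is its span. A \emph{class} is a set of colors with given $\varsigma$ and given restriction of $\rho$ to $\Mmt$.

Classes are finite. Indeed, for $\alpha\in S^\infty$ the map $\rho$ is injective on $\Dm(\alpha)$, and a valuation of $\Ft$ has only finitely many extensions to $F$. So we can and do choose $\Em$ to be a union of classes.

If $\alpha\notin S^\infty$, then $\rho(D)$ factors through $\Xi$ for $D\in\Dm(\alpha)$, and the weights of $\Mmt$ have finite index in $\Xi$. So for $m_\alpha=2$,
\begin{equation}\label{eq:class}
\Dm(\alpha)\text{ is a single class}\iff2\alpha\in\Sigma .
\end{equation}

\begin{prop}\label{prop:pullback}
Let $\Kt\subseteq K$ be $G$-stable with $K/\Kt$ finite and $\Mm\cap\Kt=\Mmt$.
\begin{enumerate}
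\item We have $\Kt=\Ft(t_\beta)$. In particular, $\Mmt$ determines $\Kt$, and $[K:\Kt]=[F:\Ft]$.
\item Let $\Dt$ be a color of $\Xt$. Every extension of $v_{\Dt}|_{\Ft}$ to $F$ is the restriction of $v_D$ for a color $D$ over $\Dt$.
\item The subgroup $\Mmt$ is distinguished.
\item The pullbacks of the colors of $\Xt$ are the fibers of $(\Mmt,\emptyset)$.
\end{enumerate}
\end{prop}

\begin{proof}
The extension $F/\Ft$ is finite, as we saw in the proof of Theorem \ref{thm:main} that it is algebraic. No color dominates $\Xt$, and colors over the same $\Dt$ are equivalent. So each class is a union of pullbacks, and $S^p$ and the $m_\alpha$ are the same for $X$ and $\Xt$.

(1) The section $s$ is a pullback, so the $t_\beta$ lie in $\Kt$. Apply Lemma \ref{lem:lst} to $\Xt$.

(2) Extend $v_{\Dt}$ to an algebraic closure of $\Kt$. Every extension of $v_{\Dt}|_{\Ft}$ to $F$ is induced by an $\Ft$-embedding of $F$ into this closure. By (1), the embedding extends to a $\Kt$-embedding of $K=F(t_\beta)$. It induces an extension of $v_{\Dt}$ to $K$. As we may assume that $\psi$ is finite and \'etale, this extension is $v_D$ for some $D$ over $\Dt$.

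(3) Condition (C) follows from (2). The derivation $\partial_\alpha$ is a restriction of $e_{-\alpha}$, which preserves $\Kt$. The function $a_{\alpha\beta}$ is the constant term of the polynomial $e_{-\alpha}t_\beta$, which by Lemma \ref{lem:lst} for $\Xt$ has coefficients in $\At$. By Lemma \ref{lem:ray} this gives $c_\sigma\in\Mmt$ for $\sigma\notin S$. If $\sigma=\alpha\in S\setminus S^\infty$, then by \eqref{eq:class} each of the two colors in $\Dm(\alpha)$ is a class, hence a pullback. So $r,r'\in\Kt$ and $c_\alpha\in\Mmt$.

(4) Suppose a class contains the pullbacks of two colors of $\Xt$ moved by $\alpha$. These two colors have the same $\rho$, so Lemma \ref{lem:rank1} for $\Xt$ gives $m_\alpha=2$. The class is then $\Dm(\alpha)$, and $c_{2\alpha}$ is the square of $r-r'\in\Mmt$. Conversely, if $\Dm(\alpha)$ consists of two colors over the same $\Dt$, then $(1+rz)(1+r'z)$ is irreducible over $\Kt$. So its discriminant $c_{2\alpha}$ is not a square in $\Kt$.
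\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The first claim follows from Propositions \ref{prop:conn} and \ref{prop:pullback}(4). The conditions for $\Kt_1\subseteq\Kt_2$ are necessary, because the colors in one fiber of the second pair induce the same nontrivial valuation on $\Kt_2$.

Assume that they hold. By Proposition \ref{prop:pullback}(1), $\Kt_1$ is generated by $\Mmt_1$ and functions $e_{-\beta}s_\Cm/s_\Cm$, where $\Cm$ is a finite union of equivalence classes of the first pair. A fiber of the second pair that meets $\Cm$ avoids $\Dm^1_1$. Since $\Mmt_1\subseteq\Mmt_2$, it lies in one equivalence class of the first pair. So $\Cm$ is a union of such fibers, $s_\Cm$ is a pullback from a model of $\Kt_2$, and $\Kt_1\subseteq\Kt_2$.
\end{proof}

\section{Finite Quotients}\label{sec:finite}

Now let $\Mmt$ be distinguished. To finish the proof of Theorem \ref{thm:finite} we show that $\Ft(t_\beta)$ is $G$-stable. Put $d=[F:\Ft]$, and let $\Amt$ be generated by $\At$ and the $s_\Cm^{\pm1}$, where $\Cm$ runs through the classes.

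\subsection{Norms and Traces}

The norm and the trace of $F/\Ft$ are $T$-equivariant. Let $D$ be a color. By (C), every extension of $v_D|_{\Ft}$ to $F$ agrees on $\Mm$ with $\rho(D')$ for some $D'$ in the class of $D$. For $f\in\Mm$ this has two consequences.
\begin{enumerate}
\item[(N)] If $v_{D'}(f)$ is constant on the class of $D$, then the norm of $f$ has order $d\,v_D(f)$ along $D$.
\item[(Tr)] If $f$ has no pole along the class of $D$, then $\tr f$ has no pole along $D$.
\end{enumerate}

\begin{lemma}\label{lem:step1}
For every class $\Cm\subseteq\Dm(\alpha)$ we have $\tau_\alpha(\Cm)-t_\alpha\in\At$. The algebras $\At$ and $\Amt$ are stable under $\xi_\alpha$.
\end{lemma}

\begin{proof}
The function $t_\alpha$ is a convex combination of the $\tau_\alpha(\Cm')$ for classes $\Cm'\subseteq\Dm(\alpha)$. So for the first claim it suffices to show $\tau_\alpha(\Cm)-\tau_\alpha(\Cm')\in\At$ for distinct classes. If $m_\alpha=2$, then $\alpha\in\Sigma$ by \eqref{eq:class}, and the difference is $\pm c_\alpha$, which lies in $\Mmt$ by (R).

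Let $\alpha\in S^\infty$. By Lemma \ref{lem:rank1} there is $h\in K^B$ whose order is a positive constant on $\Cm$, a negative constant on $\Cm'$, and zero on the rest of $\Dm(\alpha)$. By (N), the same holds for its norm $\tilde h\in\Ft\cap K^B$. By \eqref{eq:div}, $\partial_\alpha\tilde h/\tilde h$ is a nonzero multiple of $\tau_\alpha(\Cm)-\tau_\alpha(\Cm')$. It lies in $\At$ by (R).

Now \eqref{eq:simple} gives $\xi_\alpha s_\Cm/s_\Cm\in\At$ for every class. For $f\in\Mmt$ the orders $v_D(f)$ are constant on classes, so $\xi_\alpha f/f\in\At$ by \eqref{eq:div}.
\end{proof}

\subsection{Structure Functions of Height Two}

\begin{lemma}\label{lem:step2}
Let $\alpha,\beta\in S$, possibly equal, with $m_\alpha,m_\beta\ge2$. Then $a_{\alpha\beta}\in\At$.
\end{lemma}

\begin{proof}
Since $\pi([e_{-\alpha},e_{-\beta}]s)=0$, we have $\langle\check\beta,\lambda\rangle a_{\alpha\beta}=\langle\check\alpha,\lambda\rangle a_{\beta\alpha}$. So the claim is symmetric in $\alpha$ and $\beta$. Let $\theta=\mathrm{id}-d^{-1}\tr$, a projection of $A$ with kernel $\At$. Suppose that $c=\theta(a_{\alpha\beta})$ is nonzero.

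For classes $\Cm\subseteq\Dm(\alpha)$ and $\Cm'\subseteq\Dm(\beta)$ put $\tau=\tau_\alpha(\Cm)$, $\tau'=\tau_\beta(\Cm')$ and
\[
J=\begin{cases}
e_{-\beta}\tau&\text{if $\alpha$ and $\beta$ are orthogonal,}\\[4pt]
\dfrac{e_{-\alpha}\tau'}{\langle\check\alpha,\beta\rangle}+\dfrac{e_{-\beta}\tau}{\langle\check\beta,\alpha\rangle}+\tau\tau'&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:r}, $J$ is $U$-invariant, so $J=\pi(J)\in A_{-\alpha-\beta}$. By Lemma \ref{lem:step1}, modulo $\At$ we have
\[
\pi(e_{-\alpha}\tau')\equiv a_{\alpha\beta},\qquad \pi(e_{-\beta}\tau)\equiv a_{\beta\alpha},\qquad \pi(\tau\tau')\equiv0 .
\]
The two denominators have the same sign. So $\theta(J)$ is a nonzero multiple of $c$, for every choice of $\Cm$ and $\Cm'$.

The weight of $c$ is not dominant. By \eqref{eq:div}, $c$ has a pole along some color $D$. The poles of $J$ lie in $\Cm\cup\Cm'$, so (Tr) shows that $D\in\Cm\cup\Cm'$ for every choice. Hence the class of $D$ is all of $\Dm(\alpha)$ or all of $\Dm(\beta)$. By symmetry, assume the latter. Then $m_\beta=2$ and $2\beta\in\Sigma$, and \eqref{eq:div} gives
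\begin{equation}\label{eq:half}
v_D(f)=\tfrac12\langle\check\beta,\chi_f\rangle\qquad(f\in\Mm).
\end{equation}

If $\alpha=\beta$, then $a_{\beta\beta}=-\frac14c_{2\beta}\in\At$ by (R), a contradiction.

If $\alpha$ and $\beta$ are adjacent, then $v_D(c)=-1-\frac12\langle\check\beta,\alpha\rangle>-1$. As $v_D(c)$ is an integer, $c$ has no pole along $D$, a contradiction.

Let $\alpha$ and $\beta$ be orthogonal. If some class $\Cm\subseteq\Dm(\alpha)$ is not contained in $\Dm(\beta)$, then $e_{-\beta}$ kills $s_\Cm$. It commutes with $e_{-\alpha}$, so $J=0$, which is impossible. Hence $\Dm(\alpha)=\Dm(\beta)$, and \eqref{eq:half} also holds with $\alpha$ in place of $\beta$. Evaluating both formulas on $c_{2\beta}$ gives $0=-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

We first show that all $a_{\alpha\beta}$ lie in $\At$. Otherwise choose $\gamma$ of least height such that some $a_{\alpha,\gamma-\alpha}$ is not in $\At$. Let $b$ be the norm of this function. By Lemma \ref{lem:step1} we can apply Lemma \ref{lem:key} with $\Bm=\At$. So $\gamma$ is compatible with $S^p$.

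If $\gamma\in\Sigma$, then $\gamma\notin S$ and $a_{\alpha,\gamma-\alpha}\in\C c_\gamma$ by Lemma \ref{lem:ray} and \eqref{eq:simple}. This contradicts (R). If $\gamma\notin\Sigma$, write $\gamma\in\cone(\Gamma)=\cone(\Sigma)$ as a positive combination of spherical roots. These are compatible by Lemma \ref{lem:ray}. By Lemma \ref{lem:table}, $\gamma$ is a sum of two simple roots, both lying in $\cone(\Gamma)$. By \eqref{eq:cone}, this contradicts Lemma \ref{lem:step2}.

Now put $\Rmt=\Qm\otimes\Amt$. This algebra is $\pf$-stable. By (T1), it consists of the $\varphi\in\Rm$ with $\pi(\Um(\pf_u)\varphi)\subseteq\Amt$. For $\varphi\in\Rmt$, formula \eqref{eq:rec} and Lemma \ref{lem:step1} give $\pi(e_{-\alpha}\varphi)\in\Amt$. By (T2) it follows that $e_{-\alpha}\varphi\in\Rmt$. So $\Rmt$ is $\gf$-stable.

Let $f\in\At[t_\beta]$. Choose a product $s'$ of sections $s_\Cm$ of classes such that $fs'$ has no pole along a color. The $G$-finite elements $fs'$ and $s'$ lie in $\Rmt$, and hence so do their translates. For $g\in G$, the function $gf$ is the quotient of $g(fs')/s'$ by $gs'/s'$. Both lie in the degree zero part $\At[t_\beta]$ of $\Rmt$. Therefore $\Kt=\Ft(t_\beta)$ is $G$-stable.

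The $t_\beta$ are algebraically independent over $F$, so $[K:\Kt]=d$ and $\Kt\cap F=\Ft$. Thus $\Mm\cap\Kt=\Mmt$, and the map in Theorem \ref{thm:finite} is surjective. It is well defined and injective by Proposition \ref{prop:pullback}. \qed

\section{The Identity Component}\label{sec:comp}

We return to the given group $G$, without passing to a cover.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The group $H/H^\circ$ acts on $F^\circ$ with fixed field $F$. By Proposition \ref{prop:pullback}(1) the degree of $F^\circ/F$ equals the order of this group, so $H/H^\circ$ is the Galois group. By Proposition \ref{prop:pullback}(2), $F^\circ$ is $\Dm$-integral.

Let $F'$ be $\Dm$-integral. By Lemma \ref{lem:lst}, $K'=K\otimes_FF'$ is a field. The group $B$ acts on it, through $T$ on the second factor. The normalization $X'$ of $G/H$ in $K'$ is a $B$-variety, so $X'\to G/H$ can ramify in codimension one only over colors. By Abhyankar's lemma, the value group of an extension of $v_D$ to $K'$ is generated by the value groups of its restrictions to $K$ and $F'$. It is therefore $\Z$. By purity of the branch locus, $X'\to G/H$ is \'etale.

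Its pullback to $G$ is a $B$-equivariant finite \'etale cover, so it descends to the flag variety $B\backslash G$. The flag variety is simply connected. Hence $G\to G/H$ lifts to a $B$-morphism $G\to X'$. This embeds $K'$ equivariantly into the algebraic closure of $K$ in $\C(G)$, which is $\C(G/H^\circ)$. So $F'$ embeds into $F^\circ$.
\end{proof}

For spherical $H$, the extensions $F'$ correspond to the lattices of characters of $T$ that contain $\Xi$ with finite index. Such an extension is $\Dm$-integral when all $\rho(D)$ are integral on the lattice. This gives back the weight lattice of $G/H^\circ$ found in \cite[Corollary 1.5]{Ho}.

\subsection{Examples}

The first example shows that neither (R) nor (C) can be omitted. The second has $\Dm^1\ne\emptyset$. We end with the counterexample in positive characteristic.

\begin{example}
Let $G=\SL_2$ and $H=\{1\}$. Then $F=\C(x,y)$, the group $\Mm$ consists of the homogeneous rational functions, and $\Dm=\Pd^1$. We have $\Sigma=S^\infty=\{\alpha\}$ and $\partial_\alpha h=dh/(y\,dx-x\,dy)$.

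The invariants of any finite subgroup of $\GL_2$ satisfy (C). They satisfy (R) exactly when the subgroup lies in $\SL_2$.

For a nonconstant map $h\colon\Pd^1\to\Pd^1$, the field $\Ft=\C(h,\partial_\alpha h)$ satisfies (R). At a zero of $h$ of order $k$, the function $\partial_\alpha h$ has order $k-1$. Applying this to the M\"obius transforms of $h$, we see that (C) holds exactly when the ramification index of $h$ is constant on each fiber. Theorem \ref{thm:main} thus contains the classical fact that these maps are the quotients by finite subgroups of $\PGL_2$.
\end{example}

\begin{example}
Keep $G=\SL_2$ and $H=\{1\}$. By Lemma \ref{lem:val}, $\Vm$ consists of the maps $-a\deg+b\ord_z$ with $z\in\Pd^1$ and $0\le b\le2a$. Let $\Mm_0=\C^\times(xy)^\Z$, and let $\Dm^1$ consist of all points except the zeros of $x$ and $y$. Let $f=x^iy^jg$, where $g$ is a form of degree $m$ prime to $xy$. The inequalities in \eqref{eq:colsub} read $i-j\ge m$ and $j-i\ge m$, so $(\Mm_0,\Dm^1)$ is a colored subspace. Its quotient datum has the single spherical root $2\alpha$, with $c_{2\alpha}=(xy)^{-2}$. So there are two distinguished pairs over it, given by $xy$ and by $(xy)^2$. They correspond to a maximal torus and its normalizer.
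\end{example}

\begin{proof}[Proof of Proposition \ref{prop:charp}]
Let $k$ be the ground field, $G=\SL_2$ and $q=p^2$. For an additive subgroup $E\subseteq k$ of order $q$, let $H_E\subseteq G$ act on $k[G]^U=k[x,y]$ by $(x,y)\mapsto(x+ey,y)$ with $e\in E$. Put $h=\prod_{e\in E}(x/y+e)$. The eigenfunctions on $G/H_E$ are the $y^ng(h)$, of weight $n$, with $0\ne g\in k(h)$. The colors $D_z$ are indexed by the values $z\in\Pd^1$ of $h$, and
\[
v_{D_z}(y^ng(h))=\ord_zg\quad(z\ne\infty),\qquad v_{D_\infty}(y^ng(h))=n+q\ord_\infty g .
\]
An invariant valuation of $k(G)$ has the form $a\deg+b\ord_z$ on homogeneous functions. By right translation, the set of pairs $(a,b)$ that occur is independent of $z$. Hence the invariant valuations of $G/H_E$ are the maps $a\deg+b\rho(D_z)$ for these same pairs. So in the coordinates $y,h$ the Luna--Vust datum does not depend on $E$.

Let $H_1=H_E$ for $E=\mathbb F_q$. It is normalized by the matrices $\mathrm{diag}(t,t^{-1})$ with $t^2\in\mathbb F_q^\times$. Together they generate a member of $\Hm_{H_1}$ whose field of $B$-invariant functions is $k(h^{q-1})$.

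Let $H_2=H_E$ for a subgroup $E$ of order $q$ that is not an $\mathbb F_q$-line. Suppose a member of $\Hm_{H_2}$ had $k(h^{q-1})$ as its field of $B$-invariant functions. Its image in $\PGL_2$ would have order $q(q-1)$ and would fix $\infty$, the only pole of $h$. The translations in this image would form the group $E$, and the multipliers would form $\mathbb F_q^\times$. Then $E$ would be stable under $\mathbb F_q^\times$, a contradiction.
\end{proof}

\end{document}
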